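# Algebraic relations among logarithmic $A$-hypergeometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the algebraic relations among logarithmic $A$-hypergeometric series and their derivatives, for an arbitrary finite set of parameters.

Suppose that the lattice of each face of $A$ is generated by the columns interior to that face. We prove that the unipotent radical of the differential Galois group is as large as linear relations and duality allow. Consequently, all algebraic relations follow from linear relations, duality, and relations among the irreducible constituents. For the lattice points of a large dilate of any lattice polytope, we also determine the semisimple part of the group.

We then compute the group for every smooth projective toric variety and every non-integral parameter, in terms of its irreducible constituents. Finally, we find the transcendence degree of the Frobenius series of every toric Fano manifold.

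## 1. Introduction

Frobenius's method for $A$-hypergeometric systems, as developed in [Sa2, OS1, OS2], constructs logarithmic series solutions and determines the coefficients that can occur in them. The aim of this paper is to find the algebraic relations among the resulting functions and their derivatives. We treat several parameters at once, including resonant and rank-jumping ones.

We first fix the notation. Let $A=(a_1,\dots,a_n)$ be a homogeneous $d\times n$ integer matrix with distinct columns and $\mathbb ZA=\mathbb Z^d$. Let $D$ be the Weyl algebra in $x_1,\dots,x_n$, put $\theta_j=x_j\partial_j$, and let $I_A\subset\mathbb C[\partial]$ be the toric ideal. The $A$-hypergeometric system with parameter $\beta\in\mathbb C^d$ is
$$M_A(\beta)=D/(DI_A+D\langle A\theta-\beta\rangle).$$

Fix $\beta_1,\dots,\beta_r\in\mathbb C^d$, and let $V$ be the direct sum of the solution spaces of the $M_A(\beta_i)$. For a generic weight, these spaces are spanned by logarithmic series [SST, §2.5]. Let $K$ be the field generated over $\mathbb C(x)$ by the series and their derivatives. The systems are regular holonomic [Ho]. Hence the differential Galois group $G\subset GL(V)$ of $K$ is the Zariski closure of the monodromy group, and $\operatorname{trdeg}_{\mathbb C(x)}K=\dim G$.

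In one variable, $G$ was determined for irreducible hypergeometric equations by Beukers and Heckman [BH] and Katz [Ka]. The reducible case was studied by Boussel [Bo]. In several variables there are results for particular systems, such as Lauricella's $F_C$ [GK]. Apart from pyramids, $M_A(\beta)$ is reducible at resonant parameters [SW2], which include the integral parameters of mirror symmetry. One must then find the unipotent radical $R_u(G)$. A general description is available for an extension of two semisimple systems [Ber], but hypergeometric systems have many layers. On the local side, the question left open in [OS2] was answered by Nakano [Na], and Okuyama [Ok] has treated all exponents simultaneously. We know of no earlier determination of $R_u(G)$ for a general class of $A$-hypergeometric systems in several variables.

A *face* $F$ is the set of columns lying on a face of $\operatorname{conv}(A)$; we allow $\emptyset$ and $A$. Let $F^\circ$ be the set of columns in the relative interior of $\operatorname{conv}(F)$. A face of positive dimension is *wide* if $\mathbb ZF^\circ=\mathbb ZF$. We call $A$ wide if all its faces of positive dimension are wide. This does not require normality. It holds for the lattice points of every sufficiently large dilate of a lattice polytope.

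Our first result concerns the unipotent radical. Put
$$\mathcal A=\operatorname{span}_{\mathbb C}\{(g,{}^tg^{-1})\mid g\in G\}\subset\operatorname{End}(V)\times\operatorname{End}(V^\vee).$$
This algebra records only linear information: the subrepresentations of sums of copies of $V$ and $V^\vee$. It has the involution $(a,b)^*=({}^tb,{}^ta)$, and $g^*=g^{-1}$ for $g\in G$. Let $\mathfrak r$ be its Jacobson radical. We prove that, if $A$ is wide, then
$$\operatorname{Lie}R_u(G)=\{a\in\mathfrak r\mid a^*=-a\}.$$
In particular, if no sum $\beta_i+\beta_j$ is integral, then linear independence modulo the irreducible constituents implies algebraic independence over them. These assertions are Theorem 4.4 and Corollary 4.5. For arbitrary $A$, the theorem holds relative to the part coming from non-wide faces and their subfaces.

Our second result, Theorem 5.2 with Proposition 5.3, concerns the constituents themselves. For large dilates, the semisimple part of $G$ is a product of classical groups. What we leave undetermined in this case is the central torus and the component group, which govern relations among Liouvillian functions.

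Finally, we treat two families that need not be wide. Theorem 6.2 describes $G$ for smooth configurations, with an explicit answer for non-integral $\beta$. Theorem 7.1 gives the transcendence degree for toric Fano manifolds.

The plan of the paper is as follows. In §2 we recall the simple modules attached to faces. In §3 we restrict them to the interior coefficients. The unipotent radical is computed in §4 and the semisimple part in §5. Smooth configurations are treated in §6, and §7 contains examples.

## 2. Face systems

In this section we collect the standard facts used below.

### 2.1. Equivariant modules

Let $\mathcal C$ be the category of finitely generated $D$-modules on which $I_A$ acts locally nilpotently and the operators $A\theta$ are simultaneously diagonalizable. It contains every $M_A(\beta)$. The Fourier transform identifies $\partial_j$ with a coordinate $z_j$. It turns the objects of $\mathcal C$ into sums of twisted equivariant modules supported on the toric cone $V(I_A)$. This cone has one orbit $O_F\simeq T_F=\operatorname{Hom}(\mathbb ZF,\mathbb C^*)$ for each face $F$.

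For $\gamma\in\mathbb CF$, consider the connection $\mathcal O\,t^{-\gamma}$ on $O_F$. Let $N(F,\gamma)$ and $L(F,\gamma)$ be the Fourier transforms of its direct image and of its minimal extension. They depend only on $\gamma$ modulo $\mathbb ZF$. We say that $L(F,\gamma)$ *belongs to* $F$. We regard $M_F(\gamma)$ as a $D$-module that is constant in the variables outside $F$.

Put $f_F=\sum_{a_j\in F}x_jt^{a_j}$. For $F\ne\emptyset$, let $\nabla_F\subset\mathbb C^n$ be the closure of the set of $x$ for which $f_F$ has a critical point in $T_F$. A *subcomplex* is a set $\Sigma$ of faces closed under taking subfaces. We put
$$U_\Sigma=\mathbb C^n\setminus\bigcup_{\emptyset\neq F\in\Sigma}\nabla_F .$$

For the following facts, see [GKZ, Ho, Sa1, SW1], and see [Bry] for the compatibility of duality with the Fourier transform.

**(F1)** The category $\mathcal C$ is closed under finite sums, subquotients and holonomic duality, and its objects are regular holonomic. Its simple objects are the $L(F,\gamma)$ with $\gamma\in\mathbb CF/\mathbb ZF$, and they are pairwise non-isomorphic. The dual of $L(F,\gamma)$ is $L(F,-\gamma)$, and $L(\emptyset,0)=\mathbb C[x]$.

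**(F2)** One has
$$N(F,\gamma)=H^{\mathrm{top}}\big(\Omega^\bullet(T_F)[x],\ d+df_F-d\log t^\gamma\big).\tag{2.1}$$
Its socle is $L(F,\gamma)$. Both $N(F,\gamma)$ and $M_F(\gamma)$ contain $L(F,\gamma)$ once, and their other composition factors belong to proper faces of $F$.

**(F3)** Suppose that the factors of $M\in\mathcal C$ belong to $\Sigma$ and that $F$ is maximal in $\Sigma$. Then $M[\partial_j^{-1}:a_j\in F]$ is a direct sum of modules $N(F,\gamma)$. The kernel of the localization map has no factor belonging to $F$. This is Kashiwara's equivalence along $O_F$, together with the diagonalizability of $A\theta$.

**(F4)** The graded module of $M_F(\gamma)$ for the order filtration is a quotient of
$$\mathbb C[x,z]\Big/\Big\langle I_F(z),\ z_j\ (a_j\notin F),\ \sum_{a_j\in F}a_jx_jz_j\Big\rangle.\tag{2.2}$$
Hence a module in $\mathcal C$ whose factors belong to $\Sigma$ is a connection on $U_\Sigma$.

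### 2.2. Solution spaces

Let $\pi$ be the fundamental group of the complement of all the $\nabla_F$. The functor $\operatorname{Sol}$ of holomorphic solutions at a base point takes $\mathcal C$ to representations of $\pi$. It is exact and contravariant, and it respects duality. By regularity, every subquotient of $\operatorname{Sol}(M)$ comes from a subquotient of $M$. Thus every finite-dimensional $\mathcal A$-module has the form $\operatorname{Sol}(M)$ with $M\in\mathcal C$.

Put $E(F,\gamma)=\operatorname{Sol}(L(F,\gamma))$. This representation is zero or irreducible. The nonzero ones are pairwise non-isomorphic, because a simple regular module with full support is the minimal extension of its connection.

A *pseudo-reflection* is an automorphism $g$ with $\operatorname{rank}(g-1)=1$. If $g$ is the monodromy of a meridian around an irreducible divisor, then $\operatorname{rank}(g-1)$ is at most the multiplicity of the conormal variety of that divisor in the characteristic cycle.

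## 3. Variation of the interior coefficients

Let $F$ be a wide face that is maximal in a subcomplex $\Sigma$. Give generic values to the variables outside $F^\circ$, and let $Z\subset\mathbb C^{F^\circ}$ be the resulting slice of $\nabla_F$. Define
$$\Pi_F=\operatorname{Im}\big(\pi_1(\mathbb C^{F^\circ}\setminus Z)\to\pi_1(U_\Sigma)\big).$$
The following proposition uses a partial Fourier transform to prove irreducibility, in the manner of Katz [Ka].

**Proposition 3.1.**

1. The subgroup $\Pi_F$ is normal and has trivial image in $\pi_1(U_{\Sigma\setminus\{F\}})$.
2. Each $E(F,\gamma)$ is a nonzero, nontrivial, irreducible representation of $\Pi_F$. If a point of $F^\circ$ has lattice distance $h$ from a facet of $F$, then $\dim E(F,\gamma)\ge h-1$.
3. These representations of $\Pi_F$, for $\gamma\in\mathbb CF/\mathbb ZF$, are pairwise non-isomorphic.
4. The group $\Pi_F$ is generated by one conjugacy class of meridians, which act on $E(F,\gamma)$ as pseudo-reflections.

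*Proof.* (1) The projection of $U_\Sigma$ that forgets the variables of $F^\circ$ is a locally trivial fibration over a dense Zariski open set $B$. The image of the fundamental group of a fiber is normal in that of the preimage of $B$, and the latter maps onto $\pi_1(U_\Sigma)$. Thus $\Pi_F$ is normal and does not depend on the generic slice. No other face of $\Sigma$ meets $F^\circ$, so the whole affine slice lies in $U_{\Sigma\setminus\{F\}}$.

(2) We first prove nontriviality. Let $F'$ be a facet of $F$, with primitive support function $\ell$ on $\mathbb ZF$. Take $a_i\in F^\circ$ and put $h=\ell(a_i)$. Let $\sigma$ consist of $a_i$ and a basis of $\mathbb CF'$ chosen from $F'$.

For $\gamma'\in\gamma+\mathbb ZF$, write $\gamma'=\sum_{a_j\in\sigma}v_ja_j$, and put $v_j=0$ outside $\sigma$. Since $v_i=\ell(\gamma')/h$, the number $e^{2\pi\sqrt{-1}v_i}$ takes $h$ values as $\gamma'$ varies. After adding an element of $\mathbb N\sigma$ to $\gamma'$, we may assume that $\operatorname{Re}v_j>0$ on $\sigma$. Then the $\Gamma$-series
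$$\sum_{u\in\operatorname{Ker}_{\mathbb Z}F}\frac{x^{v+u}}{\prod_j\Gamma(v_j+u_j+1)}$$
is a nonzero solution of $M_F(\gamma')$. It converges when the variables of $F\setminus\sigma$ are small [GZK]. A full turn of $x_i$ in this region is a loop in $\Pi_F$, and it multiplies the series by $e^{2\pi\sqrt{-1}v_i}$.

By (1), this loop acts trivially on factors belonging to proper faces. By (F2), each of the $h$ values other than $1$ is therefore an eigenvalue on $E(F,\gamma)$. This gives the dimension bound. Since $F^\circ$ spans $\mathbb CF$, the function $\ell$ cannot agree with the degree on all of $F^\circ$. So we may choose $h\ge2$, and $\Pi_F$ acts nontrivially.

We next note that $Z$ contains no line parallel to a coordinate axis. Indeed, $f_F$ vanishes at its critical points, by homogeneity. So, at a point of $Z$, the number $-x_j$ is a critical value of $t^{-a_j}f_F-x_j$. This function does not depend on $x_j$ and has finitely many critical values.

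Since $F$ is wide, the map $\iota:T_F\to\mathbb C^{F^\circ}$, $t\mapsto(t^{a_j})$, is a locally closed embedding. Let $f_0$ be the part of $f_F$ whose coefficients were fixed, and put $\mathcal L_\gamma=\mathcal O\,t^{-\gamma}e^{f_0}$. By (2.1), the restriction of $N(F,\gamma)$ to the slice is the Fourier transform of $\iota_+\mathcal L_\gamma$.

One composition factor of $\iota_+\mathcal L_\gamma$ is $\iota_{!*}\mathcal L_\gamma$. Each of the others is supported in a hyperplane $z_j=0$, so its Fourier transform is constant in $x_j$. The singular locus of that transform is a union of lines parallel to the $x_j$-axis and is contained in $Z$. It is therefore empty, and the monodromy is trivial.

Thus $\operatorname{Sol}(N(F,\gamma))$ has at most one nontrivial composition factor under $\Pi_F$. On the other hand, $\Pi_F$ is normal, so by Clifford's theorem $E(F,\gamma)$ has no trivial factor under $\Pi_F$. Hence $E(F,\gamma)$ is irreducible under $\Pi_F$. It is the monodromy representation of the Fourier transform of $\iota_{!*}\mathcal L_\gamma$.

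(3) This Fourier transform is simple, and its connection is regular. It is therefore determined by its monodromy. It in turn determines $\mathcal L_\gamma$, and hence $\gamma$ modulo $\mathbb ZF$.

(4) The pairs consisting of a point of the slice and a critical point form an affine bundle over $T_F$. Hence $Z$ is irreducible, and by (2) it is a hypersurface. Its meridians are conjugate and generate $\Pi_F$. For a generic slice they are also meridians of $\nabla_F$.

Over $U_{\Sigma\setminus\{F\}}$, the part $z\neq0$ of the scheme (2.2) is open in a vector bundle over $O_F$, so it is reduced. Thus each meridian $g$ satisfies $\operatorname{rank}(g-1)\le1$. Equality follows from (2). ∎

## 4. The unipotent radical

In this section we compute $R_u(G)$ by adding one face at a time. For a $*$-stable subspace $W$ of an algebra with involution, we write $W^-=\{w\in W\mid w^*=-w\}$.

### 4.1. A lemma on algebraic groups

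Let $\mathcal B$ be a finite-dimensional algebra with involution and with radical $\mathfrak n$. Let $\Gamma\subset\mathcal B^\times$ be a closed subgroup that spans $\mathcal B$ and satisfies $g^*=g^{-1}$. A normal unipotent subgroup of $\Gamma$ acts trivially on simple modules, so its Lie algebra lies in $\mathfrak n^-$.

Let $\mathcal S$ be a set of simple $\mathcal B$-modules, and let $J$ be the ideal generated by the corresponding primitive idempotents. The next lemma is close in spirit to the description of perfect Lie algebras by skew elements in [BBZ], but it makes no assumption on the Levi subgroup beyond irreducibility.

**Lemma 4.1.** Let $H\subset\Gamma$ be a closed normal subgroup. Assume the following.

- (a) $H\subset1+J$.
- (b) The members of $\mathcal S$ are irreducible, nontrivial and pairwise non-isomorphic under $H$.
- (c) The projective cover of each member of $\mathcal S$ has only one composition factor in $\mathcal S$.

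Then $\operatorname{Lie}R_u(H)=(J\cap\mathfrak n)^-$.

*Proof.* Write $H=Q\ltimes R_u(H)$ with $Q$ reductive, and put $\mathfrak u=\operatorname{Lie}R_u(H)$. Then $\mathfrak u\subset(J\cap\mathfrak n)^-$.

By (a) and (b), the elements $q-1$ for $q\in Q$ span a subalgebra isomorphic to $\prod_{E\in\mathcal S}\operatorname{End}(E)$. Let $e$ be its identity, and put $e'=1-e$. Then $e^*=e$ and $J=\mathcal Be\mathcal B$. Condition (c) says that $e\mathfrak ne=0$. Hence this subalgebra equals $e\mathcal Be$, and
$$e\mathcal Be'\mathcal Be=0,\qquad J\cap\mathfrak n=e\mathcal Be'\oplus e'\mathcal Be\oplus e'\mathcal Be\mathcal Be'.\tag{4.1}$$
Under conjugation by $Q$, the last summand is fixed, and the first two have no nonzero fixed vectors. Therefore
$$\mathfrak u=\{a-a^*\mid a\in P\}\oplus\mathfrak u_0,$$
where $P\subset e\mathcal Be'$ is a left $e\mathcal Be$-submodule and $\mathfrak u_0\subset e'\mathcal Be\mathcal Be'$.

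We claim that $P=e\mathcal Be'$. Let $J'$ be the left ideal generated by the elements $h-1$ for $h\in H$. Since $H$ is normal and $\Gamma$ spans $\mathcal B$, this ideal is two-sided. It contains $e$ and is contained in $\mathcal Be+\mathcal B\mathfrak u$. By (4.1), we have $e\mathcal B\mathfrak u\subset P$. Consequently
$$e\mathcal B\subset eJ'\subset e\mathcal Be\oplus P,$$
which proves the claim.

For $a,b\in e\mathcal Be'$, (4.1) gives $[a-a^*,\,b-b^*]=b^*a-a^*b$. These elements span $(e'\mathcal Be\mathcal Be')^-$. Hence $\mathfrak u=(J\cap\mathfrak n)^-$. ∎

### 4.2. The filtration by faces

Let $\Sigma_0$ be the smallest subcomplex containing all vertices and all non-wide faces of positive dimension. For $\Sigma\supset\Sigma_0$, let $\mathcal A_\Sigma$ be the largest quotient of $\mathcal A$ whose simple modules belong to $\Sigma$. It inherits the involution, since duality preserves faces. Let $\mathfrak r_\Sigma$ be its radical, and let $G_\Sigma$ be the image of $G$.

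By Proposition 3.1, $E(F,\gamma)$ can vanish only for $F\in\Sigma_0$. So every $\mathcal A_\Sigma$-module is $\operatorname{Sol}(M)$ for a module $M$ all of whose factors belong to $\Sigma$. By (F4), the map $\pi\to G_\Sigma$ factors through $\pi_1(U_\Sigma)$.

**Lemma 4.2.** Let $F$ be maximal in $\Sigma$, and let $W$ be an $\mathcal A_\Sigma$-module with simple head $E(F,\gamma)$. Then $W$ has only one factor belonging to $F$.

*Proof.* Write $W=\operatorname{Sol}(M)$ as above, and let $M'$ be the kernel of the localization map in (F3). Then $\operatorname{Sol}(M')$ is a quotient of $W$ with no factor belonging to $F$, so it is zero. Hence $W$ is a quotient of a direct sum of representations $\operatorname{Sol}(N(F,\gamma_i))$. Since $W$ has a unique maximal submodule, it is a quotient of one of them. Now apply (F2). ∎

**Lemma 4.3.** If $A$ is wide, then $\operatorname{Lie}R_u(G_{\Sigma_0})=\mathfrak r_{\Sigma_0}$.

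*Proof.* Here $\Sigma_0$ consists of $\emptyset$ and the vertices. The group $\pi_1(U_{\Sigma_0})$ is abelian and is generated by the turns $T_v$ of the vertex variables $x_v$. Let $N_v$ be the logarithm of the unipotent part of $T_v$. These elements span $\operatorname{Lie}R_u(G_{\Sigma_0})$.

Write the regular module $\mathcal A_{\Sigma_0}$ as $\operatorname{Sol}(M)$. For distinct vertices $v$ and $w$, the operator $\partial_v\partial_w$ is locally nilpotent on $M$. Let $\varphi$ be a function with $(\partial_v\partial_w)^k\varphi=0$. Then $\partial_w^k\varphi$ is polynomial in $x_v$, so $(T_v-1)\varphi$ is polynomial in $x_w$. Hence $(T_w-1)(T_v-1)=0$, and so $(T_w-1)N_v=0$.

The product of all the $T_v$ is the monodromy of the loop $x\mapsto e^{\sqrt{-1}\tau}x$. It is semisimple, because $\sum_j\theta_j$ is diagonalizable on $M$. Thus $\sum_vN_v=0$, which gives $(T_v-1)N_v=0$ as well.

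Therefore the $N_v$ span a nilpotent ideal. The quotient is generated by commuting semisimple elements, so this ideal is the radical. ∎

**Theorem 4.4.** For every $A$ and all $\beta_1,\dots,\beta_r$,
$$\operatorname{Ker}(\mathfrak r^-\to\mathcal A_{\Sigma_0})\subset\operatorname{Lie}R_u(G)\subset\mathfrak r^-.$$
If $A$ is wide, then $\operatorname{Lie}R_u(G)=\mathfrak r^-$; that is,
$$R_u(G)=\{g\in1+\mathfrak r\mid g^*g=1\}.$$

*Proof.* The right-hand inclusion was noted in §4.1. Let $F\notin\Sigma_0$ be maximal in $\Sigma$, and put $\Sigma'=\Sigma\setminus\{F\}$. We apply Lemma 4.1 to $\mathcal A_\Sigma$ and $G_\Sigma$. Take for $\mathcal S$ the simple modules belonging to $F$, and for $H$ the Zariski closure of the image of $\Pi_F$. Then $J=\operatorname{Ker}(\mathcal A_\Sigma\to\mathcal A_{\Sigma'})$.

Conditions (a) and (b) hold by Proposition 3.1, and (c) holds by Lemma 4.2. Hence
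$$\operatorname{Ker}(\mathfrak r_\Sigma^-\to\mathfrak r_{\Sigma'}^-)=\operatorname{Lie}R_u(H)\subset\operatorname{Lie}R_u(G_\Sigma).$$
The map $R_u(G_\Sigma)\to R_u(G_{\Sigma'})$ is surjective. So $\operatorname{Lie}R_u(G_\Sigma)$ is the full preimage of $\operatorname{Lie}R_u(G_{\Sigma'})$ in $\mathfrak r_\Sigma^-$.

By induction, $\operatorname{Lie}R_u(G)$ is the full preimage of $\operatorname{Lie}R_u(G_{\Sigma_0})$ in $\mathfrak r^-$. This proves the first assertion, and Lemma 4.3 gives the second. ∎

### 4.3. Generators for the relations

Choose bases of $\mathbb C(x)\otimes\bigoplus_iM_A(\beta_i)$ and of $V$ adapted to a composition series. The resulting fundamental matrix $\Phi$ is block triangular. Its entries have the same $\mathbb C(x)$-span as the series and all their derivatives. Let $K^{\mathrm{ss}}$ be the field generated over $\mathbb C(x)$ by the entries of the diagonal blocks.

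**Corollary 4.5.** Assume that $A$ is wide.

1. The ideal of polynomial relations over $\mathbb C(x)$ among the entries of $\Phi$ and $\Phi^{-1}$ is generated by the linear relations, the identity $\Phi\Phi^{-1}=1$, and the relations among the diagonal blocks.
2. Suppose that $\beta_i+\beta_j\notin\mathbb Z^d$ for all $i,j$, including $i=j$. Then any series and derivatives that are linearly independent over $\mathbb C(x)$ modulo the entries of the diagonal blocks of $\Phi$ are algebraically independent over $K^{\mathrm{ss}}$.

*Proof.* By the torsor theorem of Picard–Vessiot theory [PS], the relations define the scheme $\Phi G$ after extension of scalars to $K$. Translation by $\Phi^{-1}$ preserves degrees and the block structure. It therefore suffices to study the equations of $G$.

(1) The linear relations and the identity define the group scheme $\{g\mid(g,{}^tg^{-1})\in\mathcal A\}$. The relations among the diagonal blocks cut out the preimage of $G/R_u(G)$ in it. This preimage is reduced, being a group scheme in characteristic zero. It equals $G$ by Theorem 4.4.

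(2) A nonzero factor $E(F,\gamma)$ determines $\gamma$ modulo $\mathbb Z^d$. So the hypothesis implies that $V$ and $V^\vee$ have no common factor. Hence $\mathcal A=\mathcal A_V\times\mathcal A_V^{\mathrm{op}}$, where $\mathcal A_V$ is the span of $G$ in $\operatorname{End}(V)$. Theorem 4.4 then gives $R_u(G)=1+\operatorname{rad}\mathcal A_V$.

After the translation, the given functions become linear forms on $K\otimes\mathcal A_V$. The entries of the diagonal blocks span the forms that vanish on the radical. Thus the given functions restrict to independent affine coordinates on $R_u(G)=\operatorname{Gal}(K/K^{\mathrm{ss}})$. ∎

## 5. The semisimple part

We now study the diagonal blocks. For an irreducible representation $E$ of $\pi$, let $G_E$ be the Zariski closure of the image of $\pi$, and let $S_E$ be the derived group of $G_E^0$. We call $E$ *elementary* if $G_E^0$ is a torus. The corresponding functions are then Liouvillian. A constituent with a non-semisimple local monodromy is never elementary.

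We use two known results.

- If an irreducible semisimple Lie subalgebra of $\operatorname{End}(E)$ is normalized by a pseudo-reflection, then it is $\mathfrak{sl}(E)$, $\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$ ([BH, §6], [Ka, Chapter 1]).
- Suppose that each $S_{E_i}$ is one of these classical groups, with $\dim E_i\ge9$. Suppose also that, for $i\ne j$, the representation $E_j$ is not a twist of $E_i$ or $E_i^\vee$ by a character. Then the Zariski closure of $\pi$ in $\prod_i GL(E_i)$ contains $\prod_iS_{E_i}$. This is the Goursat–Kolchin–Ribet criterion [Ka, §1.8].

**Lemma 5.1.** If $G_E$ contains an irreducible subgroup generated by pseudo-reflections, then either $E$ is elementary or $S_E$ is $SL(E)$, $SO(E)$ or $Sp(E)$.

*Proof.* Suppose that $E$ has several isotypic components under $G_E^0$. Some pseudo-reflection moves one of them, which must then be a line. All components have the same dimension, so $G_E^0$ is a torus.

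Otherwise $E=E'\otimes E''$, where $G_E^0$ acts irreducibly on $E'$ and trivially on $E''$, and $G_E$ acts by tensor products. A pseudo-reflection is not a tensor product when both dimensions exceed one. So $G_E^0$ is scalar or irreducible. In the latter case, apply the first result above. ∎

**Theorem 5.2.** Let $F$ be wide, and let $E=E(F,\gamma)$ be non-elementary. Then $S_E=SL(E)$ if $2\gamma\notin\mathbb ZF$, and $S_E$ is $SO(E)$ or $Sp(E)$ otherwise.

Let $E_1,\dots,E_s$ be factors of $V$ of this kind, each of dimension at least $9$, no two of which are isomorphic or dual. Then the image of $G$ in $\prod_iGL(E_i)$ contains $\prod_iS_{E_i}$.

*Proof.* By Proposition 3.1 and Lemma 5.1, the group $S_E$ is classical.

Suppose that $E(F',\gamma')\simeq E(F,\gamma)\otimes\rho$, where both faces are wide, $\rho$ is a character, and the dimension is at least $3$. We claim that $F=F'$ and $\gamma'-\gamma\in\mathbb ZF$. Let $\Sigma$ consist of the faces of $F$ and of $F'$. If $F\not\subset F'$, then $\Pi_F$ acts trivially on the left side and irreducibly on the right side, which is impossible. By symmetry, $F=F'$.

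The meridians generating $\Pi_F$ then act on both sides as pseudo-reflections. Comparing eigenvalues shows that $\rho$ is trivial on $\Pi_F$. Proposition 3.1(3) now proves the claim.

Since $E(F,\gamma)^\vee=E(F,-\gamma)$, the claim excludes $SO$ and $Sp$ when $2\gamma\notin\mathbb ZF$ and $\dim E\ge3$. In dimension two, $S_E=SL(E)$ in any case. If $2\gamma\in\mathbb ZF$, then $E$ is self-dual. The last assertion follows from the claim and the Goursat–Kolchin–Ribet criterion. ∎

The next proposition excludes elementary factors by means of a degenerate member of the family, as in [Bea].

**Proposition 5.3.** Let $P\subset\mathbb R^{d-1}$ be a full-dimensional lattice polytope, and let $A=\{1\}\times(kP\cap\mathbb Z^{d-1})$. For all sufficiently large $k$, the following hold.

1. $A$ is wide, and $\dim E(F,\gamma)\ge9$ whenever $\dim F\ge1$.
2. No $E(F,\gamma)$ with $\dim F\ge2$ is elementary.

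Consequently, for all $\beta_1,\dots,\beta_r$, the derived group of $G^0/R_u(G)$ is $\prod_ES_E$. Here $E$ runs over the non-elementary factors of $V$, up to isomorphism and duality.

*Proof.* For large $k$, each $F^\circ$ contains the lattice points of five times a unimodular simplex of dimension $\dim F$. It also contains a point at distance at least $10$ from a facet of $F$. This gives (1) by Proposition 3.1, and the last assertion then follows from Theorem 5.2.

Suppose that $E=E(F,\gamma)$ is elementary, with $\dim F\ge2$. Let $H$ be the Zariski closure of $\Pi_F$ in $GL(E)$. We claim that the meridians have order two, and that some homomorphism from $H$ to a symmetric group has abelian kernel and sends them to transpositions.

If $H$ is imprimitive, some meridian moves a block. Then the blocks are lines, and that meridian exchanges two of them. The claim follows because all meridians are conjugate.

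If $H$ is primitive, then the torus $H^0$ is scalar. So the meridians have finite order, $\det H$ is finite, and $H$ is finite. A primitive finite reflection group of rank at least $9$ is a symmetric group [ST]. This proves the claim.

Choose a suitable monomial $t^a$, and coordinates $y$ centered at the identity of $T_F/\mathbb C^*$. By varying the interior coefficients we can add to $t^{-a}f_F$ any polynomial in $y$ of degree at most $5$. We choose the $4$-jet to be $y_1^3+y_2^4+y_3^2+\cdots$, which gives a singularity of type $\mathsf E_6$. We choose the terms of degree $5$ generically, so that there is no other singular point.

The family is versal at this point. So the local fundamental group of the complement of $\nabla_F$ is the Artin group of type $\mathsf E_6$ [Bri]. Its standard generators are meridians. Their images $r_1,\dots,r_6$ therefore generate a quotient of the Weyl group $W(\mathsf E_6)$.

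The $r_i$ are not all equal. To see this, take a nearby point at which the hypersurface has exactly two nodes. There $\nabla_F$ has a local equation $w_1w_2=0$. If the two local meridians had the same image, the local system would contain that of $\sqrt{w_1w_2}$ as a direct summand. The characteristic variety of its minimal extension $L(F,\gamma)$ would then contain the conormal bundle of $\{w_1=w_2=0\}$, whose fibers are planes. But the fiber of (2.2) at this point consists of two lines.

The only nontrivial proper normal subgroup of $W(\mathsf E_6)$ is simple of order $25920$ and has index two. Hence the $r_i$ generate $W(\mathsf E_6)$ itself, and this group embeds in a symmetric group as a subgroup generated by transpositions. Such a subgroup is a product of symmetric groups, so it has no composition factor of order $25920$. This contradiction proves (2). ∎

## 6. Smooth configurations

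In this section we assume that $\operatorname{Proj}\mathbb C[\mathbb NA]$ is nonsingular, and we take a single parameter $\beta$. We do not assume that $A$ is wide. This class contains Lauricella's $F_D$, the Aomoto–Gelfand systems, and the systems of all hypersurfaces of a given degree in projective space.

Let $F_1,\dots,F_p$ be the facets, with primitive support functions $\ell_1,\dots,\ell_p$. Put
$$R_+=\{i\mid\ell_i(\beta)\in\mathbb N\},\qquad R_-=\{i\mid\ell_i(\beta)\in\mathbb Z_{<0}\}.$$
Let $\Delta$ be the set of all $I\subset R_+\cup R_-$ with $F_I:=\bigcap_{i\in I}F_i\neq\emptyset$, where $F_\emptyset=A$. We order $\Delta$ by
$$I\preceq J\iff I\cap R_+\subset J\cap R_+\ \text{ and }\ I\cap R_-\supset J\cap R_- .$$
By smoothness, for each $I\in\Delta$ there is a unique $\gamma_I\in\mathbb CF_I/\mathbb ZF_I$ congruent to $\beta$ modulo $\mathbb Z^d$. Write $L_I=L(F_I,\gamma_I)$, $E_I=E(F_I,\gamma_I)$, $e_I=\dim E_I$ and $G_I=G_{E_I}$. The group $G_I$ is trivial if $E_I=0$.

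**Lemma 6.1.**

1. The factors of $M_A(\beta)$ are the $L_I$, each occurring once, and possibly copies of $\mathbb C[x]$ when $\beta\in\mathbb Z^d$. Outside the zero section, its characteristic cycle has multiplicities at most one.
2. If $\beta\notin\mathbb Z^d$, then the submodules of $M_A(\beta)$ correspond to the lower sets of $\Delta$, and
$$e_I=\sum_{I\subset J\in\Delta}(-1)^{|J\setminus I|}\operatorname{vol}(F_J).\tag{6.1}$$

*Proof.* (1) Take a vertex, say $a_1$. After renumbering, $\mathbb NA+\mathbb Za_1=\mathbb Za_1\oplus\mathbb Na_2\oplus\dots\oplus\mathbb Na_d$, and the coordinates $\ell_2,\dots,\ell_d$ in this basis are the support functions of the facets through $a_1$. On the chart $z_1\ne0$, the ideal $I_A$ expresses each $z_j$ with $j>d$ as a monomial in $z_1,\dots,z_d$. Subtracting these monomials is an equivariant change of coordinates with Jacobian $1$.

In the new coordinates, the Fourier transform of $M_A(\beta)$ is the external product of a delta module, a rank one connection in $z_1$, and the one-variable modules
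$$D/D(\partial_{z_i}z_i+\ell_i(\beta))\qquad(2\le i\le d).$$
Such a module is simple if $\ell_i(\beta)\notin\mathbb Z$. Otherwise it is non-split of length two. Its delta factor is the quotient if $i\in R_+$ and the submodule if $i\in R_-$.

These charts cover $V(I_A)\setminus\{0\}$. A factor supported at the origin has integral Euler eigenvalues. This gives the list of factors. In the induced cotangent coordinates $(z',x')$, the scheme (2.2) is defined by $z'_j=0$ for $j>d$ and $z'_ix'_i=0$ for $i\le d$. It is reduced, which gives the bound on multiplicities.

(2) In each chart, the submodules of the external product correspond to lower sets. Submodules of a multiplicity-free module are determined by their factors, so these descriptions glue. Every covering relation of $\Delta$ adds or removes one index, and is therefore visible in some chart. No factor is supported at the origin, so the first assertion follows.

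By (1), the system $M_{F_I}(\gamma_I)$ has the factors $L_J$ with $J\supset I$. The ring $\mathbb C[\mathbb NF_I]$ is Cohen–Macaulay away from the origin, so all its rank-jumping parameters are integral [MMW]. Hence $\operatorname{vol}(F_I)=\sum_{J\supset I}e_J$, and Möbius inversion gives (6.1). ∎

**Theorem 6.2.**

1. For every $\beta$, one has $G/R_u(G)=\prod_{I\in\Delta}G_I$. For each $I$, either $G_I^0$ is a torus or its derived group is $SL(E_I)$, $SO(E_I)$ or $Sp(E_I)$.
2. If $\beta\notin\mathbb Z^d$, then, for a suitable splitting $V=\bigoplus_IE_I$,
$$G=\prod_IG_I\ltimes\Big(1+\bigoplus_{I\prec J}\operatorname{Hom}(E_I,E_J)\Big).$$
In particular, $\operatorname{trdeg}_{K^{\mathrm{ss}}}K=\sum_{I\prec J}e_Ie_J$, with $e_I$ given by (6.1).
3. If $\beta\in\mathbb Z^d$, then $\operatorname{Lie}R_u(G)$ contains every element of $\mathfrak r^-$ that annihilates all $\mathcal A$-modules with unipotent monodromy.

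*Proof.* (1) The group $\pi$ is generated by meridians. By Lemma 6.1(1), each meridian acts nontrivially on at most one $E_I$, and it acts there as a pseudo-reflection. So the image of $G$ in $\prod_I GL(E_I)$ is the full product of the $G_I$, and Lemma 5.1 applies.

(2) A Levi subgroup splits $V$. Each nonzero $E_I$ is a nontrivial representation of $G_I$. So the nonzero spaces $\operatorname{Hom}(E_I,E_J)$ with $I\prec J$ are irreducible and pairwise non-isomorphic under $\prod_IG_I$.

By Lemma 6.1(2), the subrepresentations of $V$ are given by the upper sets of $\Delta$. Hence $\operatorname{Lie}R_u(G)$ is the sum of the spaces $\operatorname{Hom}(E_I,E_J)$ over some set $\mathcal R$ of pairs $I\prec J$. Taking brackets shows that $\mathcal R$ is transitive. Thus $E_I\oplus\bigoplus_{(I,J)\in\mathcal R}E_J$ is a subrepresentation. If $E_I\neq0$, it must contain every $E_J$ with $J\succ I$. So all the nonzero blocks occur.

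(3) Fix $I$ with $E_I\ne0$. We apply Lemma 4.1 to $\mathcal A$ with $\mathcal S=\{E_I\}$. Take for $H$ the closed normal subgroup generated by the meridians that act nontrivially on $E_I$.

The factors of $M_A(\beta)$ are self-dual. So an $\mathcal A$-module without the factor $E_I$ comes from a $D$-module whose factors are among $\mathbb C[x]$ and the $L_J$ with $J\neq I$. By Lemma 6.1(1), the chosen meridians act trivially on it. This gives (a), and (b) follows from the proof of (1).

Each of $V$ and $V^\vee$ contains $E_I$ once. Hence $\varepsilon\mathfrak r\varepsilon=0$ for the corresponding primitive idempotent $\varepsilon$, which is (c). Summing the conclusion of the lemma over $I$ proves the assertion. ∎

## 7. Examples

We first treat the logarithmic series of mirror symmetry. We then show that the equality in Theorem 4.4 needs some hypothesis on $A$.

### 7.1. Toric Fano manifolds

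Let $Y$ be a toric Fano manifold of dimension $m\ge2$ and Picard number $\rho$, with primitive ray generators $v_1,\dots,v_p$. Let $A$ have the columns $a_0=(1,0)$ and $a_j=(1,v_j)$, and take $\beta=0$. Put $R=H^*(Y,\mathbb C)$. Let $D_j\in R$ be the toric divisor classes, and let $D_0=-c_1(Y)$. The components of the $R$-valued series
$$\Psi(x)=\sum_{u\in\operatorname{Ker}_{\mathbb Z}A}\ \prod_{j=0}^p\frac{\Gamma(1+D_j)}{\Gamma(1+D_j+u_j)}\,x_j^{u_j+D_j}$$
form a basis of $V$ [HLY, St]. Its coefficients are the ambient perturbation coefficients of [OS2] at the exponent $0$, evaluated at $t_j=D_j$.

**Theorem 7.1.** Put $b=\dim H^{2\lfloor m/2\rfloor}(Y)$ and $e=\dim R-b$. Then
$$\operatorname{trdeg}_{\mathbb C(x)}K=\frac{e\,(e+(-1)^m)}2+eb+\rho-1 .$$

*Proof.* The semigroup $\mathbb NA$ is normal, so $M_A(0)=N(A,0)$ by [SW1] and [Re, §1]. Put $S=\operatorname{Sol}(M_A(0)/L(A,0))$ and $E=V/S=E(A,0)$. By (F2), every proper subrepresentation of $V$ lies in $S$. Since $a_0$ is interior, $S$ consists of the solutions killed by a power of $\partial_0$.

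We identify $V$ with $R^\vee$ by means of $\Psi$. Since $c_1$ is ample, every nonzero term with $u\ne0$ has $u_0<0$, and is therefore divisible by $D_0$. For $k\ge1$, the term $u=0$ of $\partial_0^k\Psi$ is $D_0$ times a unit times $x_0^{-k}\prod_j x_j^{D_j}$. It follows that
$$S=(R/c_1R)^\vee,\qquad E=(c_1R)^\vee .$$
By hard Lefschetz, $\dim S=b$ and $\dim E=e\geq m$. The elements of $S$ are polynomials in the $\log x_j$. The image of $G$ in $GL(S)$ is the vector group $\exp(H^2(Y)/\mathbb Cc_1)$, of dimension $\rho-1$.

The local monodromy of $\Psi$ gives $\exp H^2(Y)\subset G^0$. The cyclic module $c_1R$ is indecomposable under this subgroup. Since $E$ is semisimple under $G^0$, it is irreducible under $G^0$.

The proper faces of $A$ are simplices, so the singular divisors other than $\nabla_A$ are coordinate hyperplanes. As $G_E$ is not abelian, a meridian of $\nabla_A$ acts nontrivially on $E$. It is a pseudo-reflection, by the multiplicity argument in Proposition 3.1(4). Since $E$ is self-dual, $G_E^0$ is $SO(E)$ or $Sp(E)$. The operator $c_1$ has exactly one Jordan block of size $m$ on $E$. Hence the group is symplectic for even $m$ and orthogonal for odd $m$.

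Let $H$ be the kernel of $G\to GL(S)$. It contains the commutator subgroup of $G$, so its image in $GL(E)$ contains $G_E^0$. A Levi subgroup of $H$ gives a splitting $V=E\oplus S$. Then $R_u(H)=1+\operatorname{Hom}(E,S')$ for some subspace $S'\subset S$. The span of the vectors $(h-1)v$, for $h\in H$ and $v\in V$, is $E\oplus S'$. It is $G$-stable and is not contained in $S$, so $S'=S$. Adding the three dimensions gives the formula. ∎

For example, the transcendence degree is $5$ for $\mathbb P^2$, is $14$ for $\mathbb P^4$, and is $118$ for $(\mathbb P^1)^4$.

### 7.2. A configuration that is not wide

**Example 7.2.** For the unit square, the solutions at $\beta=0$ are spanned by $1$ and $\log(x_1x_4/x_2x_3)$. Let $A$ be the block diagonal sum of three copies of this configuration, and take $\beta=0$. Then $V$ is the tensor product of the three solution spaces, and $G$ is a vector group of dimension $3$. On the other hand,
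$$\mathcal A=\mathbb C[N_1,N_2,N_3]/\langle N_1^2,N_2^2,N_3^2\rangle,\qquad N_i^*=-N_i .$$
So $\mathfrak r^-$ has the basis $N_1,N_2,N_3,N_1N_2N_3$, and $\operatorname{Lie}R_u(G)\ne\mathfrak r^-$.

**Question 7.3.** For which $A$ does the equality $\operatorname{Lie}R_u(G)=\mathfrak r^-$ hold for all finite sets of parameters? Is it enough that $F\setminus F'$ generate $\mathbb ZF$ for every face $F$ and every facet $F'$ of $F$?

## References

[BBZ] Yu. A. Bahturin, A. A. Baranov, A. E. Zalesski, Simple Lie subalgebras of locally finite associative algebras, *J. Algebra* 281 (2004), 225–246.

[Bea] A. Beauville, Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections complètes, Lecture Notes in Math. 1194, Springer, 1986, 8–18.

[Ber] D. Bertrand, Unipotent radicals of differential Galois groups, *Math. Ann.* 321 (2001), 645–666.

[BH] F. Beukers, G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, *Invent. Math.* 95 (1989), 325–354.

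[Bo] K. Boussel, Opérateurs hypergéométriques réductibles : décompositions et groupes de Galois différentiels, *Ann. Fac. Sci. Toulouse* (6) 5 (1996), 299–362.

[Bri] E. Brieskorn, Die Fundamentalgruppe des Raumes der regulären Orbits einer endlichen komplexen Spiegelungsgruppe, *Invent. Math.* 12 (1971), 57–61.

[Bry] J.-L. Brylinski, Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques, *Astérisque* 140–141 (1986), 3–134.

[GKZ] I. M. Gel'fand, M. M. Kapranov, A. V. Zelevinsky, Generalized Euler integrals and $A$-hypergeometric functions, *Adv. Math.* 84 (1990), 255–271.

[GZK] I. M. Gel'fand, A. V. Zelevinsky, M. M. Kapranov, Hypergeometric functions and toral manifolds, *Funct. Anal. Appl.* 23 (1989), 94–106.

[GK] Y. Goto, K. Koike, Picard–Vessiot groups of Lauricella's hypergeometric systems $E_C$ and Calabi–Yau varieties arising integral representations, arXiv:1807.10890.

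[HLY] S. Hosono, B. H. Lian, S.-T. Yau, GKZ-generalized hypergeometric systems in mirror symmetry of Calabi–Yau hypersurfaces, *Comm. Math. Phys.* 182 (1996), 535–577.

[Ho] R. Hotta, Equivariant $D$-modules, arXiv:math/9805021.

[Ka] N. M. Katz, *Exponential Sums and Differential Equations*, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

[MMW] L. F. Matusevich, E. Miller, U. Walther, Homological methods for hypergeometric families, *J. Amer. Math. Soc.* 18 (2005), 919–941.

[Na] R. Nakano, The obstruction to intrinsic perturbation for $A$-hypergeometric series, arXiv:2608.18006.

[Ok] G. Okuyama, Finite directional coefficient modules and Gröbner deformations of $A$-hypergeometric systems, arXiv:2609.02449.

[OS1] G. Okuyama, M. Saito, Logarithmic $A$-hypergeometric series II, *Beitr. Algebra Geom.* 64 (2023), 1057–1086.

[OS2] G. Okuyama, M. Saito, Logarithmic $A$-hypergeometric series III, arXiv preprint, 2025.

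[PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

[Re] T. Reichelt, Laurent polynomials, GKZ-hypergeometric systems and mixed Hodge modules, *Compos. Math.* 150 (2014), 911–941.

[Sa1] M. Saito, Irreducible quotients of $A$-hypergeometric systems, *Compos. Math.* 147 (2011), 613–632.

[Sa2] M. Saito, Logarithmic $A$-hypergeometric series, *Int. J. Math.* 31 (2020), 2050110.

[SST] M. Saito, B. Sturmfels, N. Takayama, *Gröbner Deformations of Hypergeometric Differential Equations*, Springer, 2000.

[SW1] M. Schulze, U. Walther, Hypergeometric $D$-modules and twisted Gauß–Manin systems, *J. Algebra* 322 (2009), 3392–3409.

[SW2] M. Schulze, U. Walther, Resonance equals reducibility for $A$-hypergeometric systems, *Algebra Number Theory* 6 (2012), 527–537.

[ST] G. C. Shephard, J. A. Todd, Finite unitary reflection groups, *Canad. J. Math.* 6 (1954), 274–304.

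[St] J. Stienstra, Resonant hypergeometric systems and mirror symmetry, in *Integrable Systems and Algebraic Geometry*, World Scientific, 1998, 412–452.
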